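\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Fan}{\mathcal{F}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ray}{\bs{r}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eqdef}{:=}
\newcommand{\open}[2]{{]#1,#2[}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\dotprod}[2]{\langle #1 \,|\, #2 \rangle}
\newcommand{\Perm}{\mathsf{Perm}}
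\newcommand{\Defo}{\mathsf{Defo}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\TC}{\mathbb{TC}}
\newcommand{\cTC}{\overline{\mathbb{TC}}}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}

\title{Removahedral congruences via edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A removahedron is a polytope defined by some of the facet inequalities of the standard permutahedron. D.~Albertin, V.~Pilaud and J.~Ritter proved that a quotient fan of the weak order is realized by a removahedron only if it is a permutree fan, and that permutree fans can be realized by deleting inequalities from any realization of the braid fan. We give short proofs of both statements. They only compare edge lengths of deformed permutahedra, and involve neither permutrees nor their rotations. The same computation also gives the facets of the type cones of permutree fans.

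\medskip
\noindent
\textsc{msc classes.} 52B11, 52B12, 06B10
\end{abstract}

\maketitle


\section{Introduction}

This paper concerns the lattice quotients of the weak order that can be realized by discarding facet inequalities of the permutahedron~$\Perm_n$.
Polytopes obtained in this way are known as removahedra~\cite{Pil17}.
The model case is the associahedron of~\cite{SS93, Lod04}, which realizes the Tamari lattice.
It was generalized to the Cambrian associahedra of~\cite{HL07}, and then to the permutreehedra of~\cite{PP18}.

Every lattice congruence~$\equiv$ of the weak order on~$\fS_n$ coarsens the braid fan to a quotient fan~$\Fan_\equiv$~\cite{Rea05}, and this fan is always polytopal~\cite{PS19, PPR23}.
D.~Albertin, V.~Pilaud and J.~Ritter determined when discarding inequalities is enough to realize it.

\begin{theorem}[{\cite[Thm.~1]{APR21}}]
\label{thm:main}
The following holds for every lattice congruence~$\equiv$ of the weak order on~$\fS_n$.
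\begin{enumerate}[(i)]
\item If~$\Fan_\equiv$ is the normal fan of a removahedron, then~$\equiv$ is a permutree congruence.
\item If~$\equiv$ is a permutree congruence and~$P$ is any polytope whose normal fan is the braid fan, then some of the facet inequalities of~$P$ define a polytope with normal fan~$\Fan_\equiv$.
\end{enumerate}
\end{theorem}

The proof in~\cite{APR21}, the only one we know of, works inside the quotient fan.
For~(i), it determines all rays of~$\Fan_\equiv$, excludes one family of congruences by means of the permutreehedra of~\cite{PP18}, and excludes the others by constructing two adjacent chambers that violate a wall-crossing inequality.
For~(ii), it relies on the description in~\cite{PP18} of the chambers, rays and walls of permutree fans by permutrees, edge cuts and rotations.

Here we give a shorter proof, in which no chamber of~$\Fan_\equiv$ has to be described.
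We record a deformed permutahedron by its support function on all subsets of~$[n]$.
The second differences of this function are edge lengths, and the normal fan is determined by which of them vanish.
\begin{itemize}
\item For~(i), we take a shortest arc witnessing that~$\equiv$ is not a permutree congruence. It forces one inequality of~$\Perm_n$ to be relaxed by at least~$1$. Since the edges of~$\Perm_n$ have length~$1$, this collapses an edge belonging to a shorter arc, which is a contradiction.
\item For~(ii), we write down the support function of the desired polytope: cut a subset into pieces at the places prescribed by the congruence, and add up the heights of the pieces. In each second difference, either all terms cancel or exactly four remain.
\end{itemize}
The only results quoted in the proofs are the correspondence between deformed permutahedra and submodular functions, and N.~Reading's description of lattice congruences and their fans.
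In particular, the realizability of permutree fans is reproved along the way.
The second computation also gives a short proof of the other principal result of~\cite{APR21}, the list of facets of the type cone of a permutree fan (Theorem~\ref{thm:typeCone}).

Several ingredients have antecedents.
Lemma~\ref{lem:facet} is the easy half of the description of rays in~\cite[Sect.~3.1]{APR21}, and the last step in our proof of~(i) uses the same subsets as~\cite[Sect.~3.2]{APR21}.
Decompositions of a subset similar to ours were used by C.~Lange~\cite[Sect.~3]{Lan13} to compute the support functions of Cambrian associahedra, and by V.~Pilaud~\cite{Pil13} for signed tree associahedra.
In these two papers the polytope is already known and the formula is deduced from it, whereas we start from the formula and deduce the polytope.

Section~\ref{sec:preliminaries} sets up edge lengths and arcs.
Section~\ref{sec:removahedral} proves Theorem~\ref{thm:main}, the two parts being independent of each other.
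Section~\ref{sec:typeCones}, which is not needed for Theorem~\ref{thm:main}, treats type cones.


\section{Preliminaries}
\label{sec:preliminaries}

Fix~$n \ge 2$.
We write~$[i,j] \eqdef \{i, \dots, j\}$, $\open{i}{j} \eqdef [i+1,j-1]$, $[n] \eqdef [1,n]$ and~$K+i \eqdef K \cup \{i\}$.
The subsets~$\varnothing$ and~$[n]$ are called \defn{trivial}.
A subset is \defn{constant} on an interval if it contains this interval or is disjoint from it.

\subsection{Deformed permutahedra and removahedra}

All polytopes are translated into the hyperplane~$\hyp \eqdef \set{\bs{x} \in \R^n}{x_1 + \dots + x_n = 0}$.
For~$I \subseteq [n]$, let~$\ray(I) \eqdef \frac{|I|}{n} \bs{1} - \bs{1}_I \in \hyp$.
The \defn{braid fan} has a chamber~$C(\sigma) \eqdef \set{\bs{x} \in \hyp}{x_{\sigma_1} \le \dots \le x_{\sigma_n}}$ for each~$\sigma \in \fS_n$, spanned by the vectors~$\ray(I)$ for the \defn{initial sets}~$I = \{\sigma_1, \dots, \sigma_k\}$ of~$\sigma$.

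A \defn{height function} is a map~$h : 2^{[n]} \to \R$ vanishing on the trivial subsets.
We set
\begin{align*}
\Defo_h & \eqdef \set{\bs{x} \in \hyp}{\dotprod{\ray(I)}{\bs{x}} \le h(I) \text{ for all } I \subseteq [n]}, \\
\Delta_h(X,Y) & \eqdef h(X) + h(Y) - h(X \cap Y) - h(X \cup Y),
\end{align*}
and say that~$h$ is \defn{submodular} if~$\Delta_h \ge 0$.
The \defn{support function} of a polytope~$P$ is the height function~$I \mapsto \max_{\bs{x} \in P} \dotprod{\ray(I)}{\bs{x}}$.

\begin{proposition}[\cite{Edm70, PRW08}]
\label{prop:submodular}
The polytopes in~$\hyp$ whose normal fan coarsens the braid fan are exactly the polytopes~$\Defo_h$ with~$h$ submodular.
For such an~$h$, the support function of~$\Defo_h$ is~$h$, and the vertex~$\bs{v}_\sigma$ whose normal cone contains~$C(\sigma)$ is given by~$\dotprod{\ray(I)}{\bs{v}_\sigma} = h(I)$ for all initial sets~$I$ of~$\sigma$.
\end{proposition}

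A \defn{swap} is a triple~$(K,i,j)$ with~$1 \le i < j \le n$ and~$K \subseteq [n] \ssm \{i,j\}$.
It encodes the pairs of adjacent permutations~$UijV$ and~$UjiV$ in which the word~$U$ has~$K$ as its set of letters.
Its \defn{edge length} is~$\ell_h(K,i,j) \eqdef \Delta_h(K+i, K+j)$.
Indeed, for submodular~$h$, Proposition~\ref{prop:submodular} gives
\begin{equation}
\label{eq:edge}
\bs{v}_{UjiV} - \bs{v}_{UijV} = \ell_h(K,i,j) \, (\bs{e}_i - \bs{e}_j).
\end{equation}
If~$X \ssm Y = \{a_1, \dots, a_s\}$ and~$Y \ssm X = \{b_1, \dots, b_t\}$, then telescoping in both indices shows that
\begin{equation}
\label{eq:telescope}
\Delta_h(X,Y) = \sum_{u \in [s], \, v \in [t]} \Delta_h(K_{uv} + a_u, K_{uv} + b_v),
\end{equation}
where~$K_{uv} \eqdef (X \cap Y) \cup \{a_1, \dots, a_{u-1}, b_1, \dots, b_{v-1}\}$.
So~$h$ is submodular as soon as its edge lengths are nonnegative.

The standard \defn{permutahedron}~$\Perm_n$ has support function~$h_\circ(I) \eqdef |I|(n-|I|)/2$.
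Its edge lengths are all~$1$, so that~$\Delta_{h_\circ}(X,Y) = |X \ssm Y| \, |Y \ssm X|$.
A \defn{removahedron} is a polytope defined in~$\hyp$ by some of the inequalities~$\dotprod{\ray(I)}{\bs{x}} \le h_\circ(I)$.

\subsection{Lattice congruences and quotient fans}

For a lattice congruence~$\equiv$ of the weak order on~$\fS_n$, the unions of the cones~$C(\sigma)$ over the classes of~$\equiv$ are the chambers of a fan, the \defn{quotient fan}~$\Fan_\equiv$~\cite{Rea05}.

An \defn{arc} is a triple~$(i,j,S)$ with~$1 \le i < j \le n$ and~$S \subseteq \open{i}{j}$, and its \defn{length} is~$j-i$.
For any~$K \subseteq [n]$, we write~$\alpha(i,j,K)$ for the arc~$(i, j, K \cap \open{i}{j})$.
Its \defn{subarcs} are the arcs~$\alpha(p,q,K)$ with~$i \le p < q \le j$.

\begin{theorem}[{\cite[Sect.~4]{Rea15}, \cite[Sect.~10.5]{Rea16}}]
\label{thm:arcs}
There is a bijection~${\equiv} \mapsto \cA_\equiv$ from the lattice congruences of the weak order on~$\fS_n$ to the sets of arcs closed under subarcs, such that two adjacent permutations with swap~$(K,i,j)$ are congruent if and only if~$\alpha(i,j,K) \notin \cA_\equiv$.
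\end{theorem}

The following reformulation is our only way of recognizing a quotient fan.

\begin{lemma}
\label{lem:criterion}
A height function~$h$ is the support function of a polytope with normal fan~$\Fan_\equiv$ if and only if, for every swap~$(K,i,j)$,
\[
\ell_h(K,i,j) > 0 \;\text{ if } \alpha(i,j,K) \in \cA_\equiv
\qquad\text{and}\qquad
\ell_h(K,i,j) = 0 \;\text{ otherwise}.
\]
\end{lemma}

\begin{proof}
Either condition implies that~$h$ is submodular.
The normal fan of~$\Defo_h$ is then~$\Fan_\equiv$ exactly when the relations~$\bs{v}_\sigma = \bs{v}_\tau$ and~$\sigma \equiv \tau$ coincide.
Both relations are generated by the adjacent pairs they contain, because their classes form convex cones.
On adjacent pairs, they are described by~\eqref{eq:edge} and Theorem~\ref{thm:arcs} respectively.
\end{proof}

\subsection{Permutree congruences}

A \defn{decoration}~$\delta$ is a pair of subsets~$\delta^-, \delta^+$ of~$[n]$, not necessarily disjoint.
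The \defn{$\delta$-permutree congruence} of~\cite{PP18} is the congruence whose set of arcs is
\[
\cA_\delta \eqdef \set{(i,j,S)}{\delta^- \cap \open{i}{j} \subseteq S \text{ and } \delta^+ \cap S = \varnothing}.
\]
Its quotient fan is the \defn{$\delta$-permutree fan}~$\Fan_\delta$.
The elements~$1$ and~$n$ play no role in this definition, and we always place them in both~$\delta^-$ and~$\delta^+$.


\section{Removahedral congruences}
\label{sec:removahedral}

We prove Theorem~\ref{thm:main}\,(i) in Sections~\ref{subsec:facets} and~\ref{subsec:necessity}, and Theorem~\ref{thm:main}\,(ii) in Section~\ref{subsec:sufficiency}.

\subsection{Facets of removahedra}
\label{subsec:facets}

Let~$Q$ be a removahedron with normal fan~$\Fan_\equiv$ and support function~$g$.
Since~$Q \supseteq \Perm_n$, the \defn{excess}~$\varepsilon \eqdef g - h_\circ$ is a nonnegative height function, and
\begin{equation}
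\label{eq:excess}
\Delta_g(X,Y) = |X \ssm Y| \, |Y \ssm X| + \varepsilon(X) + \varepsilon(Y) - \varepsilon(X \cap Y) - \varepsilon(X \cup Y).
\end{equation}
The \defn{arcs of} a subset~$I$ are the arcs~$\alpha(p,q,I)$ where~$p < q$ are consecutive elements of~$I$ or consecutive elements of~$[n] \ssm I$.

\begin{lemma}
\label{lem:facet}
If all arcs of~$I$ belong to~$\cA_\equiv$, then~$\varepsilon(I) = 0$.
\end{lemma}

\begin{proof}
We may assume that~$I$ is nontrivial.
Let~$F$ be the face of~$Q$ maximizing~$\ray(I)$.
Given an arc~$\alpha(p,q,I)$ of~$I$, choose permutations~$UpqV$ and~$UqpV$ which both have~$I$ as an initial set.
The letters of~$U$ in~$\open{p}{q}$ are those of~$I$, so by Lemma~\ref{lem:criterion} and~\eqref{eq:edge}, these permutations give two vertices of~$F$ that differ by a nonzero multiple of~$\bs{e}_p - \bs{e}_q$.
The~$n-2$ directions obtained in this way are linearly independent, as the pairs~$\{p,q\}$ form two disjoint paths.
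Since~$\dim Q = n-1$, the face~$F$ is a facet.
It is therefore supported by a defining inequality of~$Q$ with outer normal~$\ray(I)$, which can only be~$\dotprod{\ray(I)}{\bs{x}} \le h_\circ(I)$.
\end{proof}

\subsection{Removahedral congruences are permutree congruences}
\label{subsec:necessity}

We keep the notation above.
The congruence~$\equiv$ is arbitrary, and in particular is not assumed to be essential.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
For~$1 < b < n$, put~$b$ in~$\delta^-$ if~$(b-1,b+1,\varnothing) \notin \cA_\equiv$, and in~$\delta^+$ if~$(b-1,b+1,\{b\}) \notin \cA_\equiv$.
Then~$\cA_\equiv$ and~$\cA_\delta$ have the same arcs of length~$2$, and~$\cA_\equiv \subseteq \cA_\delta$ because~$\cA_\equiv$ is closed under subarcs.
Suppose that this inclusion is strict, and let~$\beta = (i,j,S)$ be a shortest arc of~$\cA_\delta \ssm \cA_\equiv$.
Set~$T \eqdef [1,i] \cup S \cup [j,n]$.

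\medskip
\noindent\emph{Step 1: $\varepsilon(S) + \varepsilon(T) \ge 1$.}
Expand~$\Delta_g([1,i] \cup S, \, S \cup [j,n])$ by~\eqref{eq:telescope}.
Each term is the edge length of a swap~$(K,a,b)$ with~$a \le i < j \le b$ and~$K \cap \open{i}{j} = S$.
The arc~$\alpha(a,b,K)$ has~$\beta$ as a subarc, so it is not in~$\cA_\equiv$ and the term vanishes by Lemma~\ref{lem:criterion}.
Now~\eqref{eq:excess} yields~$\varepsilon(S) + \varepsilon(T) \ge i(n-j+1) \ge 1$.

In particular~$j - i \ne 1$, as otherwise~$S$ and~$T$ would both be trivial.
Since also~$j - i \ne 2$, we have~$j - i \ge 3$.
By minimality, $\cA_\equiv$ contains all arcs of length~$1$ and all proper subarcs of~$\beta$.

\medskip
\noindent\emph{Step 2: $S$ is~$\open{i}{j}$ or~$\varnothing$.}
The sets~$S$ and~$T$ are constant on~$[1,i]$ and on~$[j,n]$, so each of their arcs has length~$1$ or is a subarc of~$\beta$.
By Step~1 and Lemma~\ref{lem:facet}, the arc~$\beta$ itself must be an arc of~$S$ or of~$T$.
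In the first case~$S = \open{i}{j}$ and~$T = [n]$, and we set~$N \eqdef S$.
In the second case~$S = \varnothing$ and~$T = [n] \ssm \open{i}{j}$, and we set~$N \eqdef T$.
Either way, $\varepsilon(N) \ge 1$ by Step~1.

\medskip
\noindent\emph{Step 3: an edge collapses.}
Let~$X$ and~$Y$ be the symmetric differences of~$N$ with~$\{i+1\}$ and with~$\{j-1\}$.
Up to complementation, they are the intervals~$\open{i+1}{j}$ and~$\open{i}{j-1}$.
Their only arcs of length more than~$1$ are~$\alpha(i+1,j,S)$ and~$\alpha(i,j-1,S)$, so~$\varepsilon(X) = \varepsilon(Y) = 0$ by Lemma~\ref{lem:facet}.
As~$N$ is either~$X \cup Y$ or~$X \cap Y$, we get from~\eqref{eq:excess} that
\[
\ell_g(X \cap Y, i+1, j-1) = \Delta_g(X,Y) \le 1 - \varepsilon(N) \le 0.
\]
But the arc of this swap is the proper subarc~$\alpha(i+1,j-1,S)$ of~$\beta$, which lies in~$\cA_\equiv$.
This contradicts Lemma~\ref{lem:criterion}.
Hence~$\cA_\equiv = \cA_\delta$.
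\end{proof}

\begin{remark}
The edge lengths of~$\Perm_n$ do matter here: part~(i) fails for some other realizations of the braid fan.
For~$n = 4$, obtain~$h$ from~$h_\circ$ by subtracting~$1/2$ at~$\{1,2,3\}$, and~$g$ from~$h$ by adding~$1/2$ at~$\{2,3\}$.
All edge lengths of~$h$ and~$g$ are positive, except for~$\ell_g(\{2,3\},1,4) = 0$.
This equality makes the inequality of~$\{2,3\}$ redundant in~$\Defo_g$, so~$\Defo_g$ arises from~$\Defo_h$ by deleting it.
Yet~$\Defo_g$ realizes the congruence whose only missing arc is~$(1,4,\{2,3\})$, which is not a permutree congruence.
\end{remark}

\subsection{Permutree fans from any realization of the braid fan}
\label{subsec:sufficiency}

Fix a decoration~$\delta$.
The \defn{cuts} of a subset~$I$ are the elements of~$(\delta^- \ssm I) \cup (\delta^+ \cap I)$, among which are always~$1$ and~$n$.
Thus~$\alpha(i,j,K) \in \cA_\delta$ if and only if~$K$ has no cut in~$\open{i}{j}$.

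For consecutive cuts~$p < q$ of~$I$, the \defn{piece}~$I_{p,q}$ is the subset that agrees with~$I$ on~$[p,q]$ and is constant on~$[1,p]$ and on~$[q,n]$.
Summing over all pairs of consecutive cuts of~$I$, we have
\begin{equation}
\label{eq:pieces}
\ray(I) = \sum \ray(I_{p,q}),
\end{equation}
since both sides lie in~$\hyp$ and have the same differences of consecutive coordinates.
Accordingly, for any height function~$h$, we define a new height function by
\[
h^\delta(I) \eqdef \sum h(I_{p,q}).
\]

\begin{example}
If~$\delta^- = [n]$ and~$\delta^+ = \{1,n\}$, which is the case of the Tamari lattice, the nontrivial pieces of a nontrivial subset are its maximal intervals.
If~$n = 7$, $\delta^- = \{1,3,7\}$ and~$\delta^+ = \{1,5,7\}$, then~$\{2,5,7\}$ has cuts~$1,3,5,7$ and pieces~$\{2\}$, $\{5,6,7\}$ and~$\{1,2,3,4,5,7\}$.
\end{example}

Let~$\cI_\delta$ be the collection of all nontrivial pieces of all subsets.
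If~$J = I_{p,q} \in \cI_\delta$, then~$p$ and~$q$ are also consecutive cuts of~$J$, so that~$J$ is its own unique nontrivial piece and~$h^\delta(J) = h(J)$.
By~\eqref{eq:pieces}, every inequality of~$\Defo_{h^\delta}$ is a sum of inequalities indexed by~$\cI_\delta$.
Therefore
\begin{equation}
\label{eq:deletion}
\Defo_{h^\delta} = \PT_\delta^h \eqdef \set{\bs{x} \in \hyp}{\dotprod{\ray(J)}{\bs{x}} \le h(J) \text{ for all } J \in \cI_\delta}.
\end{equation}
It remains to compute the edge lengths of~$h^\delta$.
Given a swap~$(K,i,j)$, we call a piece~$I_{p,q}$ \defn{central} if~$p \le i < j \le q$.

\begin{proposition}
\label{prop:lengths}
Let~$h$ be a height function and~$(K,i,j)$ a swap.
\begin{itemize}
\item If~$\alpha(i,j,K) \notin \cA_\delta$, then~$\ell_{h^\delta}(K,i,j) = 0$.
\item If~$\alpha(i,j,K) \in \cA_\delta$, then~$\ell_{h^\delta}(K,i,j) = \Delta_h(X,Y)$, where~$X$ and~$Y$ are the central pieces of~$K+i$ and~$K+j$. Moreover, $i \in X \ssm Y$ and~$j \in Y \ssm X$.
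\end{itemize}
\end{proposition}

\begin{proof}
Expand~$h^\delta(K+i) + h^\delta(K+j) - h^\delta(K) - h^\delta(K+i+j)$ into pieces.
Whether~$b$ is a cut of~$I$ depends only on whether~$b \in I$.
So the pieces~$I_{p,q}$ with~$q < j$ are unaffected by adding~$j$ to~$I$, and their terms cancel.
The pieces with~$q \ge j$ and~$p > i$ are unaffected by adding~$i$, and their terms cancel too.
Only central pieces remain.
The four sets have the same cuts in~$\open{i}{j}$, and if there is such a cut, then there is no central piece.
This proves the first point.

Otherwise, each of the four sets has exactly one central piece.
Its trace on~$\open{i}{j}$ is~$S \eqdef K \cap \open{i}{j}$.
Its trace on~$[1,i]$ depends only on whether the set contains~$i$: call it~$L_1$ if it does and~$L_0$ if it does not.
Then~$i \in L_1 \ssm L_0$, and~$L_0 \subseteq L_1$ because
\begin{equation}
\label{eq:traces}
L_0 = \varnothing \;\text{ if } i \in \delta^-,
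\qquad
L_1 = [1,i] \;\text{ if } i \in \delta^+,
\qquad
L_1 = L_0 + i \;\text{ if } i \notin \delta^- \cup \delta^+.
\end{equation}
Symmetrically, the traces on~$[j,n]$ are two sets~$R_0 \subseteq R_1$ with~$j \in R_1 \ssm R_0$.
Hence~$X = L_1 \cup S \cup R_0$ and~$Y = L_0 \cup S \cup R_1$, and the central pieces of~$K$ and~$K+i+j$ are~$X \cap Y$ and~$X \cup Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let~$\equiv$ be the $\delta$-permutree congruence and~$h$ the support function of~$P$.
The facet inequalities of~$P$ are~$\dotprod{\ray(I)}{\bs{x}} \le h(I)$ for all nontrivial~$I$.
All edge lengths of~$h$ are positive, by Lemma~\ref{lem:criterion} for the trivial congruence, so~\eqref{eq:telescope} gives~$\Delta_h(X,Y) > 0$ whenever neither of~$X, Y$ contains the other.
By Proposition~\ref{prop:lengths} and Lemma~\ref{lem:criterion}, the polytope~$\Defo_{h^\delta}$ has normal fan~$\Fan_\delta$.
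By~\eqref{eq:deletion}, it is defined by the facet inequalities of~$P$ indexed by~$\cI_\delta$.
\end{proof}


\section{Type cones of permutree fans}
\label{sec:typeCones}

Proposition~\ref{prop:lengths} holds for every height function, and so it describes all realizations of~$\Fan_\delta$.
We first obtain inequalities for the type cone, and then decide which of them define facets.

\subsection{Inequalities of the type cone}

Each inequality of~$\PT_\delta^{h_\circ}$ supports a facet of the smaller polytope~$\Perm_n$, hence a facet of~$\PT_\delta^{h_\circ}$.
So the rays of~$\Fan_\delta$ are spanned by the vectors~$\ray(J)$ for~$J \in \cI_\delta$.
The \defn{type cone}~\cite{McM73} of~$\Fan_\delta$ is
\[
\TC(\Fan_\delta) \eqdef \set{h \in \R^{\cI_\delta}}{\PT_\delta^h \text{ has normal fan } \Fan_\delta}.
\]
We extend each~$h \in \R^{\cI_\delta}$ by zero on the trivial subsets, which is enough to define~$h^\delta$.
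A \defn{central pair} is a pair~$(X,Y)$ arising in the second point of Proposition~\ref{prop:lengths}.

\begin{lemma}
\label{lem:typeCone}
A vector~$h \in \R^{\cI_\delta}$ lies in~$\TC(\Fan_\delta)$ if and only if~$\Delta_h(X,Y) > 0$ for all central pairs.
\end{lemma}

\begin{proof}
In view of~\eqref{eq:deletion}, Lemma~\ref{lem:criterion} and Proposition~\ref{prop:lengths}, we only have to show that for~$h \in \TC(\Fan_\delta)$, the support function~$g$ of~$\PT_\delta^h$ is~$h^\delta$.
The two agree on~$\cI_\delta$, which indexes facets.
Fix any~$I \subseteq [n]$.
The support function~$h_\circ^\delta$ of~$\PT_\delta^{h_\circ}$ is additive along~\eqref{eq:pieces}, so a vertex of this polytope that maximizes~$\ray(I)$ maximizes every~$\ray(I_{p,q})$.
These vectors thus lie in one cone of~$\Fan_\delta$, and so have a common maximizer on~$\PT_\delta^h$ as well.
Hence~$g(I) = \sum g(I_{p,q}) = h^\delta(I)$.
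\end{proof}

The closure~$\cTC(\Fan_\delta)$ is therefore the full-dimensional cone defined by~$\Delta_h(X,Y) \ge 0$ for all central pairs, and~$h^\delta$ is submodular for each of its points~$h$.
Distinct central pairs give distinct hyperplanes, since the linear form~$h \mapsto \Delta_h(X,Y)$ is positive on~$\TC(\Fan_\delta)$ and has positive coefficients exactly at~$X$ and~$Y$.

\subsection{Facets of the type cone}

We now recover the facet description of~\cite[Sect.~4.3]{APR21}.

\begin{theorem}[\cite{APR21}]
\label{thm:typeCone}
The facets of~$\cTC(\Fan_\delta)$ are given by the inequalities~$\Delta_h(I,J) \ge 0$, for the pairs of sets~$I, J \in \cI_\delta$, neither containing the other, such that
\begin{enumerate}[(a)]
\item $i \eqdef \max(I \ssm J)$ is smaller than~$j \eqdef \min(J \ssm I)$,
\item $I \ssm J = \{i\}$ unless~$i \in \delta^- \cap \delta^+$, and~$J \ssm I = \{j\}$ unless~$j \in \delta^- \cap \delta^+$,
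\item $I \cap J$ has no cut in~$\open{i}{j}$.
\end{enumerate}
\end{theorem}

\begin{example}
If~$\delta^- = [n]$ and~$\delta^+ = \{1,n\}$, these are the pairs~$([i,j-1], [i+1,j])$ for~$i < j$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:typeCone}]
Call such pairs \defn{admissible}.
An admissible pair is the central pair of the swap~$(K,i,j)$ with~$K \eqdef I \cap J$.
Indeed, the sets~$I$ and~$K+i$ agree on~$[i,n]$, and by~(b) they are equal or both have a cut at~$i$.
So they have the same central piece, which is nontrivial and hence equal to~$I$.
The same argument applies to~$J$.

Next, let~$(X,Y)$ be the central pair of a swap~$(K,i,j)$, with the notation of the proof of Proposition~\ref{prop:lengths}.
It satisfies~(a) and~(c).
Suppose that it violates~(b), say at~$i$.
By~\eqref{eq:traces}, the element~$i$ lies in exactly one of~$\delta^-$ and~$\delta^+$.
Remove all of~$[1,i-1]$ from~$K$ if~$i \in \delta^-$, and add all of it if~$i \in \delta^+$.
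The new swap has a different central pair~$(X',Y')$, with the same~$S, R_0, R_1$ and with left traces~$L_0 \subseteq L_0' \subsetneq L_0' + i = L_1' \subseteq L_1$.
For~$h \in \cTC(\Fan_\delta)$, submodularity of~$h^\delta$ shows that~$\varphi(L) \eqdef h^\delta(L \cup S \cup R_1) - h^\delta(L \cup S \cup R_0)$ is weakly decreasing in~$L \subseteq [1,i]$.
Thus
\[
\Delta_h(X,Y) = \varphi(L_0) - \varphi(L_1) \ge \varphi(L_0') - \varphi(L_1') = \Delta_h(X',Y') \ge 0.
\]
The face where~$\Delta_h(X,Y) = 0$ then lies in two distinct hyperplanes, and is not a facet.
So the admissible pairs suffice to define~$\cTC(\Fan_\delta)$.

Finally, let~$G$ be the graph on~$[n]$ that joins two elements when no element of~$\delta^- \cap \delta^+$ lies strictly between them, and let~$w(M)$ be half the number of edges of~$G$ between~$M$ and~$[n] \ssm M$.
Then~$\Delta_w(X,Y)$ counts the edges between~$X \ssm Y$ and~$Y \ssm X$.
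For an admissible pair, conditions~(a)--(c) show that~$\{i,j\}$ is the only such edge, so this number is~$1$.
Given an admissible pair~$(I,J)$, obtain~$h$ from~$w$ by subtracting~$1/2$ at~$I$ and at~$J$.
Then~$\Delta_h(I,J) = 0$, whereas~$\Delta_h(X,Y) \ge 1/2$ for every other admissible pair, since at most one of~$X, Y$ is among~$I, J$.
Hence~$(I,J)$ defines a facet.
\end{proof}


\end{document}
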